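\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\bibpunct{(}{)}{;}{a}{,}{,~}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\SB}{S_{\mathrm B}}
\newcommand{\SG}{S_{\mathrm G}}
\newcommand{\kB}{k_{\mathrm B}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}

\title{Boltzmann and Gibbs: A Reconciliation on Every Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In classical statistical mechanics the agreement between Boltzmannian time averages and Gibbsian phase averages is normally claimed only for typical trajectories. We exhibit an interacting Hamiltonian gas for which it holds on every trajectory. The gas consists of $N$ particles on a ring, at fixed density and energy per particle, with an inverse-square repulsion of arbitrary strength. From any microstate, and for most of any time interval long compared with the crossing time, the density is nearly uniform and the Boltzmann entropy per particle is close to the Gibbs entropy per particle. The number of cells may be any $o(N)$, and the result survives weak long-range forces, which need not preserve integrability. The cause is an exclusion principle which the repulsion imposes on each microstate.
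\end{abstract}

\section{Introduction}\label{intro}

Any account of statistical mechanics has to say why a single system, left to itself, displays the values calculated from a Gibbs distribution. The answer proposed by \citet{lavis05} rests on \emph{thermodynamic-like behaviour}, in which the Boltzmann entropy stays near its maximum for most of the time. He assumes that
\begin{enumerate}[(a)]
\item the system has a finite or denumerable ergodic decomposition;
\item the probability of a component is proportional to its measure;
\item the components on which the behaviour is not thermodynamic-like have small total measure.
\end{enumerate}
He deduces that time averages of macrovariables, the entropy per particle among them, are typically close to their Gibbs values. He leaves open the problem of when (c) is true, and his examples have no interactions.

Later work, reviewed in Sec.\ \ref{views}, has weakened these assumptions but has kept the qualification `typically'. For quantum free fermions it can be dropped, and \citet{tasaki25}, who proved this, draws the contrast that
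\begin{quote}
``one needs a random initial state to observe macroscopic irreversibility in most deterministic classical mechanical systems, including those exhibiting (quasi)periodic or chaotic behavior''.
\end{quote}
Indeed a perfect gas can remain at rest in one corner of its box, and the baker's transformation has a fixed point. This leaves three questions.
\begin{enumerate}[(i)]
\item Can thermodynamic-like behaviour be proved for an interacting gas at fixed density which starts in an uncommon macrostate?
\item How long must the gas be watched?
\item Must a classical gas have exceptional trajectories?
\end{enumerate}
We answer these for the classical version of the gas of \citet{suth}. The behaviour can be proved, a number of crossing times independent of $N$ is enough, and there are no exceptional trajectories. None of (a)--(c) is used. To my knowledge this has not been shown before for any classical Hamiltonian gas.

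In Sec.\ \ref{micro} we define the gas, and in Sec.\ \ref{views} we introduce its macrostates and describe earlier results. In Sec.\ \ref{boltz} we prove that the density is nearly uniform for most of the time on every trajectory. Sec.\ \ref{gibbs} compares the Boltzmann and Gibbs entropies, and Sec.\ \ref{prob} bounds the frequency of large fluctuations. These parts are assembled into the main result, Theorem \ref{main}, in Sec.\ \ref{recon}. Its scope is discussed in Sec.\ \ref{conc}.

\section{The Microstructure}\label{micro}

\subsection{A Cooperative Gas}

Take $N$ particles of unit mass on a ring of circumference $N$. The microstate $\bx$ consists of the positions $q_j$ and velocities $v_j$. The Hamiltonian is $H=H_0+W$, where, for some $g>0$,
\begin{equation}
\begin{split}
H_0&=\frac12\sum_j v_j^2+\sum_{j<k}V(q_j-q_k),\\
V(r)&=\frac{(g\pi/N)^2}{\sin^2(\pi r/N)}=\sum_{m\in\mathbb Z}\frac{g^2}{(r+mN)^2}.
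\end{split}\label{ham}
\end{equation}
The perturbation $W$ is any symmetric $C^2$ function of the positions with
\begin{equation}
|\partial W/\partial q_j|\le\varepsilon/N\qquad\text{for all }j.\label{force}
\end{equation}
We normalize it to vanish somewhere, so that $|W|\le\varepsilon N/2$. Examples are an external field $\sum_j\chi(q_j/N)$ and a mean-field interaction $N^{-1}\sum_{j<k}\chi((q_j-q_k)/N)$, where $\chi$ is smooth, even and of period one, with $|\chi'|\le\varepsilon$. Both are extensive.

Number the particles in order around the ring. Let $d_1,\ldots,d_N$ be the successive spacings, with indices taken modulo $N$, and let $D_{i,r}=d_i+\cdots+d_{i+r-1}$. By (\ref{ham}) the potential energy in $H_0$ is
\begin{equation}
\cV(d)=g^2\sum_{i=1}^N\ \sum_{r\ge1,\ N\nmid r}D_{i,r}^{-2}.\label{spac}
\end{equation}
We use this formula for all positive $d_i$, whatever their sum. The function $\cV$ is convex, cyclically symmetric and decreasing in each $d_i$. For unit spacings $\cV\le u_0N$, where $u_0=\pi^2g^2/6$.

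Fix $u>u_0$, suppose that $0\le\varepsilon\le u-u_0$, and let
\begin{equation}
\Lambda=\{\bx: H(\bx)\le uN\},
\end{equation}
with Lebesgue measure $\mm$.\footnote{The shell $uN-1\le H\le uN$ would serve equally well. For each configuration it contains at least a fraction $1-\ee^{-1/(4u)}$ of the ball of allowed velocities, so the entropies below change by amounts bounded in $N$.} On $\Lambda$ we have $H_0\le2uN$. So particles never meet, and the flow $\phi_t$ is defined for all times at every point of $\Lambda$. It is reversible and preserves $\mm$. Throughout, $C$ denotes a constant which depends only on $g$ and $u$ and may change from line to line.

When $W=0$ the system is completely integrable \citep{moser}. Even on an energy surface it is then not ergodic and has no denumerable ergodic decomposition.

\subsection{The Matrix Form of the Motion}

Put $\kappa=2\pi/N$, $\gamma=g\kappa/2$ and $\alpha_{jk}=\cot[\pi(q_j-q_k)/N]$, with $\alpha_{jj}=0$. Let $J$ be the matrix with all entries equal to one, and define
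\begin{equation}
U=\diag(\ee^{\ii\kappa q_j}),\qquad L=\diag(v_j)+\gamma(J-I)+\ii\gamma\alpha .
\end{equation}
Then $U$ is unitary, $L$ is Hermitian, and $|L_{jk}|^2=V(q_j-q_k)$ for $j\neq k$. The identity $(\ee^{2\ii\theta}-1)(1+\ii\cot\theta)=-2$ gives
\begin{equation}
[U,L]=g\kappa(I-J)U.\label{comm}
\end{equation}
The following lemma is the well-known projection method \citep{kks,op}. We include a proof because we need it with the extra force $F=-\diag(\partial W/\partial q_j)$.

\begin{lemma}\label{proj}
Along every trajectory there is a unitary matrix $R(t)$, with $R(0)=I$, such that $\hat U=R^*UR$ and $\hat L=R^*LR$ satisfy
\begin{equation}
\dd\hat U/\dd t=\ii\kappa\hat U\hat L,\qquad \dd\hat L/\dd t=R^*FR.\label{motion}
\end{equation}
\end{lemma}

\begin{proof}
Let $M_{jk}=\frac12\ii\kappa\gamma(1+\alpha_{jk}^2)$ for $j\ne k$, and $M_{jj}=-\sum_{k\neq j}M_{jk}$. Since $M$ is anti-Hermitian, the solution of $\dot R=MR$ is unitary. It is enough to show that
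\[
\dot U=[M,U]+\ii\kappa UL,\qquad \dot L=[M,L]+F.
\]
The diagonal part of the first equation is $\dot q_j=v_j$. Its off-diagonal part follows from $(\ee^{-2\ii\theta}-1)(1+\cot^2\theta)=-2(1+\ii\cot\theta)$.

In the second equation $MJ=JM=0$, and $[M,\diag(v_j)]$ is the off-diagonal part of $\dot L$. The diagonal entries of $[M,\ii\gamma\alpha]$ are $\kappa\gamma^2\sum_l(1+\alpha_{jl}^2)\alpha_{jl}$, which are the pair forces. Its $(j,k)$ entry for $j\ne k$ is proportional to
\[
\sum_{l\ne j,k}(\alpha_{jl}-\alpha_{lk})\left[\alpha_{jl}\alpha_{lk}-1-\alpha_{jk}(\alpha_{jl}+\alpha_{lk})\right],
\]
which vanishes by the addition formula for the cotangent.
\end{proof}

\section{Different Views of Thermodynamic-Like Behaviour}\label{views}

Divide the ring into $p$ half-open cells of length $n=N/p$, where $2\le p\le N/2$. Let $N_\ell(\bx)$ be the number of particles in cell $\ell$. The macrostate $\mu_{\bx}$ consists of the points of $\Lambda$ with the same occupation numbers as $\bx$. Its departure from uniformity is measured by
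\begin{equation}
\Delta(\bx)=\sum_{\ell=1}^p\left|\frac{N_\ell(\bx)}N-\frac1p\right|.
\end{equation}
The Boltzmann entropy is $\SB(\bx)=\kB\ln\mm(\mu_{\bx})$, and the Gibbs entropy of the uniform distribution on $\Lambda$ is $\SG=\kB\ln\mm(\Lambda)$. Both include the interaction. \citet{lavis05} proposes to replace equilibrium by a degree of \emph{commonness}, an increasing function of $\SB$. We take this to be
\begin{equation}
\cc(\bx)=\exp\left[\frac{\SB(\bx)-\SG}{N\kB}\right]=\left[\frac{\mm(\mu_{\bx})}{\mm(\Lambda)}\right]^{1/N}\in[0,1].
\end{equation}
An overbar will denote an average over $0\le t\le T$ along the trajectory from $\bx$. We call the behaviour thermodynamic-like when $\overline{\cc}$ is close to one. Earlier results of this general kind can be sorted by the initial states which they cover.

\medskip\noindent
\textbf{Most of phase space.} \citet{lavis05,lavis08} uses ergodic decomposition, and \citet{fw} show that $\varepsilon$-ergodicity is sufficient. \citet{reichert} shows that a dominant macrostate is enough, with no assumption on the dynamics beyond invariance of the measure. Integrable systems are examined from a similar standpoint by \citet{lucente}. The exceptional sets in these results can contain the whole of an uncommon macrostate, whose relative measure is exponentially small.

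\medskip\noindent
\textbf{Most of an uncommon initial ensemble.} \citet{beck} and \citet{dbp} prove that a freely expanding gas becomes and remains uniform. Their particles do not interact and have random initial data. For interacting integrable systems there are hydrodynamic limits, which follow suitably prepared states over finite macroscopic times \citep{bds,an}.

\medskip\noindent
\textbf{Every initial state.} \citet{tasaki10,tasaki25} proves that a free fermion chain has nearly uniform density at most times, whatever its initial state. The time scale for free fermions is studied by \citet{hk}. These are the results closest in form to ours, but the systems are quantum mechanical and non-interacting.

\medskip
The idea that inverse-square particles resemble free particles with an exclusion rule is an old one \citep[see][]{poly}. The eigenvalues of the full matrix $L$ are known to be separated \citep{ruij}. \citet{bkmc} obtain a free-streaming kinetic equation from the Bethe ansatz and from a semiclassical approximation which neglects a commutator, and \citet{be} give an exact transport equation for the quantum model. We shall need a local form of this picture, with error bounds valid for each classical microstate.

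\section{The Boltzmann Approach}\label{boltz}

\subsection{An Exclusion Principle}

\begin{lemma}\label{excl}
Let $L_A$ be the principal submatrix of $L$ belonging to the particles in an arc $A$ of length $b\le N/3$. Any two eigenvalues of $L_A$, counted with multiplicity, differ by at least $g/b$.
\end{lemma}

\begin{proof}
Since $U$ is diagonal, (\ref{comm}) also holds for the submatrices $U_A$ and $L_A$. Suppose that two orthonormal eigenvectors of $L_A$ have eigenvalues $\lambda\pm\delta/2$, with $\delta\ge0$. Their span contains a unit vector $\xi$ whose components sum to zero. Then $\xi^*J=0$ and $\|(L_A-\lambda)\xi\|=\delta/2$.

Let $\zeta=\ee^{\ii\kappa y}$, where $y$ is the midpoint of $A$. Then $\|U_A-\zeta\|\le\kappa b/2$ and $|\xi^*U_A\xi|\ge\cos(\kappa b/2)\ge\frac12$. Hence
\[
\frac{g\kappa}2\le\left|\xi^*[U_A-\zeta,\,L_A-\lambda]\,\xi\right|\le2\cdot\frac{\kappa b}2\cdot\frac\delta2 ,
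\]
so $\delta\ge g/b$.
\end{proof}

This is the argument for the uncertainty relation, with $g$ in the role of Planck's constant. Even when all the particles in the arc are at rest, the eigenvalues of $L_A$ are spread out. We show next that these eigenvalues act as velocities.

\subsection{Comparison with a Perfect Gas}

Let $\nu_t=\sum_j\delta_{q_j(t)}$. For $0<s\le N$ let $A_s$ denote convolution with the uniform probability density on $[-s/2,s/2]$. Thus $A_s\nu_t$ is the density smoothed over a length $s$, and $A_N\nu_t=1$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the Lebesgue norms on the ring and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. A perfect gas with initial one-particle distribution $f(q,v)$ has the density
\begin{equation}
\rho_t(q)=\int f(q-tv,v)\,\dd v .
\end{equation}

\begin{lemma}\label{shadow}
Let $\bx\in\Lambda$, and let $b\ge\frac16$ be such that $N/b$ is an integer not less than three. There is a function $f$, with $0\le f\le1/g$ and $\iint f=N$, such that for all $t\ge0$ and $0<s\le N$
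\begin{equation}
\|A_s(\nu_t-\rho_t)\|_1\le\frac{CN}s\left(b+t\,b^{-3/7}+\frac{\varepsilon t^2}N\right).\label{sh}
\end{equation}
\end{lemma}

\begin{proof}
Cut the ring into boxes of length $b$. Form $L'$ from $L(0)$ by deleting the entries which connect different boxes. If the grid of boxes is given a uniformly distributed shift, two particles at distance $r$ are separated with probability $\min(1,r/b)\le(r/b)^{6/7}$. By (\ref{ham}) and (\ref{spac}) there is therefore a shift for which
\[
\|L(0)-L'\|_{\HS}^2\le2g^2b^{-6/7}\sum_{r\ge1}\sum_iD_{i,r}^{-8/7}.
\]
By convexity $\sum_iD_{i,r}^{-8/7}\le r^{-8/7}\sum_id_i^{-8/7}$. Also $\sum_id_i^{-8/7}\le\sum_i(1+d_i^{-2})\le N+H_0/g^2$. For this shift we thus have
\begin{equation}
\|L(0)-L'\|_{\HS}\le C\sqrt N\,b^{-3/7}.\label{pinch}
\end{equation}

Let $y_j$ be the centre of the box containing $q_j(0)$, and let $U'=\diag(\ee^{\ii\kappa y_j})$. This matrix is scalar on each block of $L'$. If the eigenvalues $\lambda_j$ of each block are assigned to the particles of its box, the eigenvalues of $U'\ee^{\ii\kappa tL'}$ are $\ee^{\ii\kappa(y_j+t\lambda_j)}$. From (\ref{motion}),
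\[
\frac{\dd}{\dd t}\left(\hat U\ee^{-\ii\kappa tL'}\right)=\ii\kappa\,\hat U(\hat L-L')\,\ee^{-\ii\kappa tL'},
\]
and $\|\hat L(t)-L(0)\|_{\HS}\le\varepsilon t/\sqrt N$ by (\ref{force}). Writing $X$ for the bracket in (\ref{sh}) and using (\ref{pinch}), we obtain
\[
\|\hat U(t)-U'\ee^{\ii\kappa tL'}\|_{\HS}\le C\kappa\sqrt N\,X .
\]

The theorem of \citet{hw} states that the eigenvalues of two normal matrices can be paired so that the sum of their squared distances is at most the squared Hilbert--Schmidt distance of the matrices. A chord of the unit circle is at least $2/\pi$ times the shorter arc. So, by the Cauchy--Schwarz inequality, the positions $q_j(t)$ can be paired with the points $y_j+t\lambda_j$ at a total distance of at most $CNX$.

To each $j$ attach the rectangle formed by its box and the velocity interval of length $g/b$ centred on $\lambda_j$. These rectangles have area $g$, and by Lemma \ref{excl} they do not overlap. Let $f$ equal $1/g$ on their union and zero elsewhere. Each rectangle carries unit mass. After free motion for a time $t$ this mass lies within $b/2+tg/(2b)\le CX$ of $y_j+t\lambda_j$. Finally, moving a unit mass through a distance $r$ changes its image under $A_s$ by at most $2r/s$ in the norm $\|\cdot\|_1$. This gives (\ref{sh}).
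\end{proof}

A perfect gas with bounded $f$ cannot stay inhomogeneous. The next lemma is a simple case of velocity averaging \citep{glps}.

\begin{lemma}\label{aver}
If $0\le f\le1/g$, $\iint f=N$ and $0<s\le N/2$, then
\begin{equation}
\int_{-\infty}^\infty\|(A_s-A_{2s})\rho_t\|_2^2\,\dd t\le\pi sN/g .
\end{equation}
\end{lemma}

\begin{proof}
Take Fourier coefficients in $q$, with wavenumbers $k\in\kappa\mathbb Z$. Then $\tilde\rho_t(k)=\int\tilde f(k,v)\ee^{-\ii ktv}\dd v$. For $k\ne0$ Plancherel's theorem gives
\[
\int|\tilde\rho_t(k)|^2\,\dd t=\frac{2\pi}{|k|}\int|\tilde f(k,v)|^2\,\dd v .
\]
The operator $A_s-A_{2s}$ multiplies the coefficient by $\sinc(ks/2)-\sinc(ks)$, where $\sinc y=(\sin y)/y$. This factor has modulus at most $\min(2,|k|s/4)$, so its square is at most $|k|s/2$. Summing over $k$ gives the bound $\pi s\iint f^2\le\pi sN/g$.
\end{proof}

\subsection{Uniformity on Every Trajectory}

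The comparison in Lemma \ref{shadow} deteriorates with time. However, it holds at every point of $\Lambda$, so it can be restarted as often as we like. \citet{lavis05} observes that arguments from typicality cannot be iterated, because the evolved microstate is no longer randomly chosen. That difficulty does not arise here. Put
\begin{equation}
\eta=\left(\frac NT\right)^{1/2}+\left(\frac pN\right)^{1/9}+\varepsilon^{1/5}.\label{eta}
\end{equation}

\begin{theorem}\label{dens}
For every $\bx\in\Lambda$ and every $T>0$ we have $\overline\Delta\le C\eta$.
\end{theorem}

\begin{proof}
Fix $1\le s\le N/2$ and take $b=N/(3\lceil Ns^{-7/8}\rceil)$, which lies between $s^{7/8}/6$ and $s^{7/8}/3$. Apply Lemma \ref{shadow} at the lengths $s$ and $2s$, and Lemma \ref{aver} with the Cauchy--Schwarz inequality. For any starting point in $\Lambda$ and any $\tau>0$,
\[
\frac1{N\tau}\int_0^\tau\|(A_s-A_{2s})\nu_t\|_1\,\dd t
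\le C\left[\Big(\frac s\tau\Big)^{1/2}+s^{-1/8}+\tau s^{-11/8}+\frac{\varepsilon\tau^2}{Ns}\right].
\]
Choose $\tau=\min\{T,\ s^{5/4},\ s(N/(\varepsilon s))^{2/5}\}$, omitting the last entry if $\varepsilon=0$. The interval $[0,T]$ is covered by at most $2T/\tau$ intervals of length $\tau$, and the bound applies to each of them. Hence
\begin{equation}
\frac1N\,\overline{\|(A_s-A_{2s})\nu_t\|_1}\le C\left[\Big(\frac sT\Big)^{1/2}+s^{-1/8}+\Big(\frac{\varepsilon s}N\Big)^{1/5}\right].\label{scale}
\end{equation}

Let $s_*$ be the smallest number of the form $N/2^m$ which is at least $n^{8/9}$. Then $1\le s_*\le N/2$ and $s_*<2n^{8/9}$. We have
\[
A_{s_*}\nu_t-1=\sum_{s=s_*,\,2s_*,\ldots,\,N/2}(A_s-A_{2s})\nu_t .
\]
Each of the three terms in (\ref{scale}) sums as a geometric series, so
\begin{equation}
\overline{\|A_{s_*}\nu_t-1\|_1}\le CN\eta.\label{smooth}
\end{equation}

It remains to pass to the cells. Shorten cell $\ell$ by $s_*/2$ at each end. Only particles of that cell contribute to $A_{s_*}\nu_t$ on what is left. Therefore
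\[
N_\ell\ge n-s_*-\int_{\text{cell }\ell}|A_{s_*}\nu_t-1|\,\dd q ,
\]
an inequality which is trivial if $s_*\ge n$. With $y_+=\max(y,0)$ it follows that
\[
\Delta=\frac2N\sum_\ell(n-N_\ell)_+\le\frac{2s_*}n+\frac2N\|A_{s_*}\nu_t-1\|_1 .
\]
Since $s_*/n<2n^{-1/9}$, the theorem follows from (\ref{smooth}).
\end{proof}

A few very crowded cells contribute little to $\Delta$, but they could hold enough energy to lower the entropy. We exclude this with a two-particle virial of the kind used in kinetic theory by \citet{bony}. Put $w_\ell=N_\ell/n$.

\begin{lemma}\label{four}
For every $\bx\in\Lambda$ and $T\ge N$ we have $p^{-1}\sum_\ell\overline{w_\ell^4}\le C$.
\end{lemma}

\begin{proof}
If $p=2$ then $w_\ell\le2$, so let $p\ge3$. Let $\psi$ be the odd function on the ring with $\psi'(y)=(2n)^{-1}1_{\{|y|<n\}}-N^{-1}$. Then $|\psi|\le\frac12$, and
\[
G=\sum_{j,k}\psi(q_j-q_k)\,v_j
\]
satisfies $|G|\le CN^2$. For almost all $t$,
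\[
\dot G=\frac12\sum_{j,k}\psi'(q_j-q_k)(v_j-v_k)^2+\sum_{j,k}\psi(q_j-q_k)\,\dot v_j .
\]
The first term is at least $-\sum_jv_j^2$. The forces from $W$ contribute at least $-\varepsilon N/2$ to the second. The force between a pair with $q_j=q_i+r$, $0<r\le N/2$, contributes
\begin{equation}
-V'(r)\sum_k\int_0^r\psi'(q_i+y-q_k)\,\dd y .\label{pair}
\end{equation}
Now $-rV'(r)=2V(r)\,\theta\cot\theta$ with $\theta=\pi r/N$. This lies between $0$ and $2V(r)$, and is at least $V(r)\ge g^2/r^2$ when $r\le N/3$. So (\ref{pair}) is always at least $-2V(r)$. If both particles are in cell $\ell$, it is at least $-2V(r)+g^2N_\ell/(2nr^2)$.

The $N_\ell-1$ spacings inside an occupied cell sum to at most $n$, so their inverse squares sum to at least $(N_\ell-1)^3/n^2$. Thus
\[
\dot G\ge\frac{g^2}{2n^3}\sum_\ell N_\ell(N_\ell-1)^3-2H_0-\frac{\varepsilon N}2 .
\]
The time average of $\dot G$ is at most $CN^2/T\le CN$. The lemma follows from $N_\ell^4\le8N_\ell(N_\ell-1)^3+1$ and $pn=N$.
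\end{proof}

\section{The Gibbs Approach}\label{gibbs}

For a perfect gas the measure of a macrostate is given by a multinomial coefficient. With interactions there is no such formula, and we compare $\SB$ with $\SG$ by convexity. Define
\begin{equation}
Q=\sum_\ell N_\ell\left(\frac{N_\ell^2}{(n-1)^2}-1\right)_+ .
\end{equation}
Since $n^2/(n-1)^2\le1+6/n$ for $n\ge2$,
\begin{equation}
\frac QN\le\frac1p\sum_\ell\left[w_\ell(w_\ell+1)|w_\ell-1|+\frac{6w_\ell^3}n\right].\label{Qb}
\end{equation}

\begin{lemma}\label{static}
For every $\bx\in\Lambda$,
\begin{equation}
1-\cc(\bx)\le C\left[\frac QN+\frac{1+\ln n}n+\varepsilon\right].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u_0Q\le(u-u_0)N/4$, since otherwise the bound is trivial. Let $E_\pm=(u\pm\varepsilon/2)N$ and
\[
K=\Big\{(d,v):\ d_i>0,\ \ \sum_id_i=N,\ \ \tfrac12|v|^2+\cV(d)\le E_+\Big\}.
\]
Write $|K|$ for its volume in the coordinates $d_1,\ldots,d_{N-1},v$. Allowing for the position of one particle and the cyclic order of the rest,
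\begin{equation}
\mm(\Lambda)\le N!\,|K|.\label{up}
\end{equation}

Suppose that $p'$ cells are occupied in $\mu=\mu_{\bx}$. Split the indices $1,\ldots,N$ into consecutive blocks of sizes $N_\ell$, one for each occupied cell, and let $B_\ell$ be the sum of the $d_i$ in block $\ell$. As new coordinates take $p'-1$ of the $B_\ell$, together with a vector $z$ consisting of $v$ and all the $d_i$ except the last of each block. This change has unit Jacobian. For $i$ in block $\ell$ put $a_i=(n-1)/N_\ell$, and define the convex function
\[
h(d,v)=\tfrac12|v|^2+\cV(a_1d_1,\ldots,a_Nd_N).
\]
Let $B^*$ be the point $B_\ell=N_\ell$. For $y\ge0$ let $\Sigma(y)$ be the set of $z$ for which $h\le E_-+y$ when $B=B^*$.

\emph{Step 1: constructing points of $\mu$.} Take $z\in\Sigma(0)$ and numbers $\sigma_\ell\in[0,1)$. Place the first particle of block $\ell$ at distance $\sigma_\ell$ from the left end of cell $\ell$, and the others after it at the spacings $a_id_i$. The numbers $a_id_i$ of a block sum to $n-1$. So the block lies in its cell, and the gap to the next block exceeds the last of these numbers. Since $\cV$ is decreasing, $H_0\le E_-$, and the point lies in $\mu$.

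The Jacobian of this construction is the product of the $a_i$ over all indices but the last of each block. It is at least $\ee^{-Q/2}$, because $-\ln a\le\frac12(a^{-2}-1)_+$ and $\sum_i(a_i^{-2}-1)_+=Q$. Counting the labellings of the particles,
\begin{equation}
\mm(\mu)\ge N!\,\ee^{-Q/2}\,|\Sigma(0)|.\label{low}
\end{equation}

\emph{Step 2: the cost in energy.} Put $\cV_i=-\frac12d_i\,\partial\cV/\partial d_i\ge0$, so that $\sum_i\cV_i=\cV$. For any sum $D=\sum d_j$ of spacings, Jensen's inequality gives $(\sum a_jd_j)^{-2}\le D^{-3}\sum a_j^{-2}d_j$. Applying this to each term of (\ref{spac}),
\begin{equation}
h(d,v)\le\tfrac12|v|^2+\cV(d)+\sum_i(a_i^{-2}-1)_+\,\cV_i(d).\label{cost}
\end{equation}
Let $\EE$ denote the uniform average over $K$. By cyclic symmetry $\EE d_i=1$ and $\EE\cV_i\le E_+/N\le2u$. Hence
\begin{equation}
\EE B=B^*,\qquad \EE(h-E_-)_+\le\varepsilon N+2uQ.\label{mean}
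\end{equation}

The point with all $d_i=1$ and $v=0$ has $B=B^*$. There (\ref{cost}) gives $h\le u_0(N+Q)\le E_--\omega$, where $\omega=(u-u_0)N/4$. By convexity, contraction towards this point by the factor $\omega/(\omega+y)$ maps $\Sigma(y)$ into $\Sigma(0)$. With $\beta=16/(u-u_0)$ we obtain
\begin{equation}
|\Sigma(y)|\le(1+y/\omega)^{2N}|\Sigma(0)|\le\ee^{\beta y/2}\,|\Sigma(0)|.\label{grow}
\end{equation}

\emph{Step 3: the volume of $\Sigma(0)$.} Let
\[
\Phi(B)=\int\exp[-\beta(h-E_-)_+]\,\dd z ,
\]
the integral being over those $z$ for which all $d_i>0$. By (\ref{grow}),
\[
\Phi(B^*)=\int_0^\infty\beta\ee^{-\beta y}|\Sigma(y)|\,\dd y\le2|\Sigma(0)|.
\]
A marginal of a log-concave function is log-concave \citep{prek}, so $\ln\Phi$ is concave. Let $K_B$ be the section of $K$ at $B$. Jensen's inequality, applied first to $\ln\Phi$ and then within each section, gives
\[
\ln\Phi(B^*)\ge\EE\ln\Phi(B)\ge\EE\ln|K_B|-\beta\,\EE(h-E_-)_+ .
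\]
The variable $B$ has density $|K_B|/|K|$ on a simplex of volume
\[
\frac{N^{p'-1}}{(p'-1)!}\le\frac{N^p}{p!}\le(\ee n)^p .
\]
So $\EE\,|K_B|^{-1}\le(\ee n)^p/|K|$, and therefore $\EE\ln|K_B|\ge\ln|K|-p(1+\ln n)$. Together with (\ref{up}), (\ref{low}) and (\ref{mean}) this gives
\[
\ln\frac{\mm(\Lambda)}{\mm(\mu)}\le\frac Q2+\ln2+p(1+\ln n)+\beta(\varepsilon N+2uQ).
\]
Divide by $N$ and use $1-\cc\le-\ln\cc$.
\end{proof}

\section{Probability}\label{prob}

No probability has been attached to the initial state. We may still speak of the probability of a set of macrostates in the time-average sense adopted by \citet{lavis05}, namely the proportion of infinite time spent in it. For the unperturbed gas, at the price of a null set of trajectories, large fluctuations are exponentially rare in this sense.

\begin{theorem}\label{rare}
Let $W=0$. For $\mm$-almost every $\bx$, every cell $\ell$ and every $\delta>0$, the limiting proportion of time for which $|N_\ell/N-1/p|\ge\delta$ is at most $2\exp(-2\delta^2N)$.
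\end{theorem}

\begin{proof}
Write $L(0)=\sum_a\lambda_aP_a$, with mutually orthogonal projections $P_a$ of rank one. By Lemma \ref{proj} the numbers $\ee^{\ii\kappa q_j(t)}$ are the eigenvalues of
\[
Z(\theta)=U(0)\sum_a\ee^{\ii\theta_a}P_a\qquad\text{at }\theta_a=\kappa\lambda_at .
\]

For a non-zero integer vector $(m_a)$, take the product of $\sum_am_a\lambda_{\pi(a)}$ over all permutations $\pi$. This is symmetric in the $\lambda_a$, and so is a polynomial in the entries of $L(0)$. At fixed positions its part of highest degree in the velocities is $\prod_\pi\sum_am_av_{\pi(a)}$, which is not the zero polynomial. Hence the $\lambda_a$ are rationally independent for almost every $\bx$. By the Kronecker--Weyl theorem, $\theta(t)$ is then uniformly distributed on the $N$-torus.

Let $Y(\theta)$ be the number of eigenvalues of $Z(\theta)$ in the open arc corresponding to cell $\ell$. Adding the same angle to every $\theta_a$ rotates the spectrum. So $Y$ has mean $N/p$ on the torus. For the same reason, the closed set on which an eigenvalue lies at an end of the arc has measure zero. Off this set $Y$ is locally constant. The distribution of $N_\ell$ in time is therefore the distribution of $Y$ for independent uniform $\theta_a$.

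If $\zeta$ is the midpoint of the arc, $Y$ counts the eigenvalues of the Hermitian matrix $\frac12(\bar\zeta Z+\zeta Z^*)$ which exceed $\cos(\pi/p)$. Altering one $\theta_a$ changes $Z$ by a matrix of rank at most one. The change in the Hermitian matrix then has at most one positive and one negative eigenvalue. By the minimax principle $Y$ changes by at most one.

A function of $N$ independent variables with this property differs from its mean by $y$ or more with probability at most $2\exp(-2y^2/N)$ \citep{mcd}. Take $y=\delta N$.
\end{proof}

This is Hoeffding's bound for independent particles, and it holds here for every $N$, coupling and energy. The exceptional set is null, so it is negligible inside any macrostate of positive measure, however uncommon.

\section{The Reconciliation}\label{recon}

We can now state the conclusion of \citet{lavis05} for this gas, without his assumptions (a)--(c). Let $\langle\cdot\rangle$ denote the Gibbs average over $\Lambda$, and let $\eta$ be given by (\ref{eta}).

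\begin{theorem}\label{main}
There is a constant $C$, depending only on $g$ and $u$, such that the following hold for every $\bx\in\Lambda$ and every $T>0$.
\begin{enumerate}[(i)]
\item If the macrovariable $\mathcal F$ is a function of $(N_1/N,\ldots,N_p/N)$ with Lipschitz constant one in the $\ell^1$ norm on the simplex, then
\[
\left|\overline{\mathcal F}-\langle\mathcal F\rangle\right|\le C\eta .
\]
\item The mean commonness satisfies $\overline{\cc}\ge1-C\eta^{1/3}$.
\item For $0<\delta\le1$, the inequalities
\[
\SG-\delta N\kB\le\SB(\phi_t\bx)\le\SG
\]
hold for all $t\in[0,T]$ outside a proportion of at most $C\eta^{1/3}/\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $\mathcal F$ differs from its value at the uniform distribution by at most $\Delta$. By Theorem \ref{dens}, $\overline\Delta\le C\eta$. By the invariance of $\mm$, $\langle\Delta\rangle=\langle\overline\Delta\rangle\le C\eta$.

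(ii) We may assume that $\eta\le1$, so that $T\ge N$. Let $[\,\cdot\,]$ denote the average over both time and cells. Then $[\,|w-1|\,]=\overline\Delta$. By H\"older's inequality, Theorem \ref{dens} and Lemma \ref{four},
\[
\big[w(w+1)|w-1|\big]\le\big[(1+w)^{8/3}|w-1|^{1/3}\big]\le\big[(1+w)^4\big]^{2/3}\,\overline\Delta^{\,1/3}\le C\eta^{1/3}.
\]
Lemma \ref{four} also gives $[w^3]\le C$. So $\overline Q/N\le C\eta^{1/3}$ by (\ref{Qb}). Now average Lemma \ref{static} over time. Its other two terms are at most $C\eta$.

(iii) The upper bound holds because $\mu_{\bx}\subseteq\Lambda$. When the lower bound fails, $1-\cc\ge1-\ee^{-\delta}\ge\delta/2$. Markov's inequality and (ii) complete the proof.
\end{proof}

Since $\bx$ is arbitrary, the theorem applies to every interval of length $T$ on every trajectory, in the past or the future. It gives agreement in the limit whenever $T/N\to\infty$, $p/N\to0$ and $\varepsilon\to0$, at any relative rates.

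The first two conditions cannot be dropped from Theorem \ref{dens}. The mean speed of the particles is at most $2\sqrt u$, so a macroscopic inhomogeneity needs a time of order $N$ to disperse. And if $n$ is half an odd integer, then $\Delta\ge p/(2N)$ in every microstate. We do not claim that the exponents in (\ref{eta}) are the best possible.

When $W=0$, Theorem \ref{rare} sharpens (iii) on almost every trajectory. If $|w_\ell-1|\le\delta\le1$ for all $\ell$, then (\ref{Qb}) and Lemma \ref{static} give
\begin{equation}
1-\cc\le C\left(\delta+\frac{1+\ln n}n\right).
\end{equation}
This inequality therefore fails for a limiting proportion of the time which is at most $2p\exp(-2\delta^2N/p^2)$.

\section{Conclusions}\label{conc}

Ergodic arguments are commonly criticized because their hypotheses are unverified, their time averages are infinite and their exceptional sets must be assumed not to occur. Theorem \ref{main} is open to none of these objections. Its hypothesis is an explicit Hamiltonian, its time scale is the crossing time, and it has no exceptional set.

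There is no conflict with reversibility or recurrence. If the velocities of an expanded gas are reversed, it returns to its uncommon macrostate. But the reversed trajectory also obeys the theorem, so it must leave that macrostate again. Reversibility requires there to be trajectories on which the entropy falls. It does not require any on which the entropy stays low.

The limits of the result should be stated. It concerns one pair potential in one dimension, with perturbations satisfying (\ref{force}), and for fixed $\varepsilon>0$ it leaves a residual error. Short-range perturbations of fixed strength are not covered. The macrostates are spatial, as in the examples of \citet{lavis05}, and we do not assert that the velocities become Maxwellian. Nor do we prove his stricter condition that the time spent in each separate macrostate is nearly proportional to its measure. That condition cannot hold on every trajectory, since for $W=0$ the equally spaced gas at rest never leaves its macrostate.

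Within these limits, the interaction is what removes the need for typicality. At $g=0$ particles at rest preserve any density profile for ever. For each $g>0$ the exclusion principle of Lemma \ref{excl} rules out every such state once $N$ is large. Thermodynamic-like behaviour from all initial states is therefore possible in classical mechanics as well as in quantum mechanics.

\end{document}
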